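\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,slashed,cite}
\usepackage[a4paper,total={6in,8.6in}]{geometry}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\vev}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\F}{\mathcal{F}}

\title{\bf Bremsstrahlung function to all loops\\ from a non-local charge in AdS$_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
On the string dual to the half-BPS Wilson line of $\mathcal N=4$ super Yang--Mills, the Bremsstrahlung function is the normalization of the boundary values of the broken $SO(6)$ currents. It has recently been obtained from these currents at one loop. We extend the result to all loop orders, for any quantization of the string that preserves $PSU(2,2|4)$ and conserves the first non-local charge. The main step is an exact identity that follows from superconformal symmetry alone: on the 1/4-BPS latitude, the expectation value of the bilocal part of the charge is a Bessel operator acting on the partition function. Conservation of the charge then fixes every loop coefficient in terms of the renormalized tension, in agreement with localization. Applied to the gauge theory, the same identity gives the local term of the Yangian generator at every coupling, and the exact violation of its Ward identity on the latitude at finite $N$.
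\end{abstract}

\tableofcontents

\section{Introduction and discussion}

When a boundary condition in Anti-de Sitter (AdS) space breaks a global symmetry, the flux of the corresponding current through the boundary is a protected operator, the tilt. Its normalization is inherited from the current, so its two-point coefficient is an observable \cite{Drukker:2022pxk,Copetti:2023sya}.

The string dual to the half-BPS Wilson line of planar $\mathcal N=4$ super Yang--Mills (SYM) is an example. Its fluctuations form a field theory on AdS$_2$ \cite{Drukker:2000ep,Giombi:2017cqn}, and the choice of a point on $S^5$ breaks $SO(6)$ to $SO(5)$. The five tilts obey
\begin{equation}\label{Ct}
\vev{t^p(\tau)t^q(0)}=\frac{C_t\,\delta^{pq}}{\tau^2}\,,\qquad C_t=2B\,,
\end{equation}
where $B$ is the Bremsstrahlung function. In the gauge theory, $B$ is known as a function of the 't~Hooft coupling $\lambda$ from localization \cite{Correa:2012at}.

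Worldsheet perturbation theory has reproduced only the first two terms of its strong-coupling expansion. The one-loop term was found from fluctuation determinants \cite{Drukker:2011za,Forini:2017whz,Cagnazzo:2017sny}. Castellani, Di~Pietro, Forini and Stemplowski \cite{Castellani:2026} recently derived it from the two-point function of the broken currents. Their finite part relies on continuing the number of $S^5$ scalars to $5+2\epsilon$, and they leave open both a worldsheet justification of the scheme and the extension to higher loops. At two loops, the available calculations concern the free energy of the circular loop. It diverges in dimensional regularization \cite{Beccaria:2026} and vanishes with a common heat-kernel cutoff \cite{Tseytlin:2026}, whereas localization gives a non-zero number. The Green--Schwarz action is not renormalizable by power counting, so some principle has to select its counterterms. Quantum integrability is the expected one, but Ref.~\cite{Beccaria:2026} points out that no direct way of imposing it is known.

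In this paper we impose it as a Ward identity for the currents. We use one component of the first non-local charge \cite{Luscher:1977uq,Bena:2003wd} and evaluate it on the 1/4-BPS latitudes \cite{Drukker:2006ga}. These deform the half-BPS circle by an angle $\theta$, and we write $s=\sin\theta$, $c=\cos\theta$. Let $Z(c)$ be the partition function and $\Y$ the bilocal part of the charge, defined in \eqref{Ydef}. We show that superconformal symmetry alone implies
\begin{equation}\label{main}
\vev{\Y}=-\frac{s^2}{2\pi}\left[\frac{1}{Z}\Big(Z''+\frac3c\,Z'\Big)-8\pi^2C_t\right],
\end{equation}
with primes denoting $c$-derivatives. The two-point functions that enter $\vev\Y$ contain an unknown function of the separation, which cancels between bosons and fermions up to a total derivative.

If the charge is conserved, $\vev\Y$ is cancelled by a local term equal to a constant times $s^2$. It follows that
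\begin{equation}\label{bessel}
Z''+\frac3c\,Z'=(2\pi T)^2Z\,,
\end{equation}
where the constant $T$ turns out to be the renormalized tension, that is, the coefficient of the classical area in $-\log Z$. This equation determines the whole loop expansion of $C_t$. With $T=\sqrt\lambda/2\pi$,
\begin{equation}\label{result}
C_t=\frac{T}{\pi}\,\frac{I_2(2\pi T)}{I_1(2\pi T)}
=\frac{\sqrt\lambda}{2\pi^2}-\frac{3}{4\pi^2}+\frac{3}{16\pi^2\sqrt\lambda}+\frac{3}{16\pi^2\lambda}+\frac{63}{256\pi^2\lambda^{3/2}}+\dots
\end{equation}
The first two terms are the result of \cite{Castellani:2026}, and the next ones are the two-, three- and four-loop corrections. All of them agree with localization, which is not used in the derivation.

The identity \eqref{main} can also be read in the other direction. Inserting the localization result for $Z$, we find that the Yangian Ward identity holds on every latitude at every $\lambda$ in the planar theory. We obtain the exact coefficient of its local term, Eq.~\eqref{kappa}, and its exact violation at finite $N$, Eq.~\eqref{anomaly}. To our knowledge, \eqref{main}, its use to derive \eqref{bessel}, and these two formulas are new.

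Several earlier works are close to ours. The idea of contracting a non-local charge on the disk to constrain a Wilson loop is due to \cite{Muller:2013rta,Munkler:2015gja}. The resulting Yangian identities were established for the classical string and at first order in $\lambda$ \cite{Muller:2013rta,Munkler:2015gja,Beisert:2015uda}. Drukker \cite{Drukker:2006ga} obtained the Bessel function from the string in the limit $c\to0$ at fixed $Tc$, which does not control the half-BPS point $c=1$. The exact $B$ has also been derived from the thermodynamic Bethe ansatz \cite{Gromov:2012eu,Gromov:2013qga}. That derivation takes as input the exact bulk and boundary scattering matrices with their dressing phases, whereas ours needs one conservation law.

This conservation law is an assumption, and \eqref{bessel} and \eqref{result} depend on it. We do not construct the Green--Schwarz counterterms that enforce it. What we show is that every set of counterterms that does so gives \eqref{result}. Some condition of this kind is unavoidable, since the finite-$N$ theory has the same superconformal symmetry and does not obey \eqref{bessel}. It would be interesting to apply the method to AdS$_4\times\mathbb{CP}^3$ and AdS$_3\times S^3\times T^4$. There the massless worldsheet fermions give boundary operators of dimension $1/2$, which allow further local terms in the charge.

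Section~\ref{sec:setup} states the assumptions and derives the Ward identity of the non-local charge. Section~\ref{sec:B} proves \eqref{main} and works out its consequences. Appendix~\ref{app:algebra} contains the superalgebra, and Appendix~\ref{app:examples} tests the intermediate relations in two explicit examples.

\section{Boundary currents and non-local charge about the latitude surface}\label{sec:setup}

We consider a Euclidean disk worldsheet ending on a unit circle at the boundary of AdS$_5$, with angle $\tau\in[0,2\pi]$, and on a curve $n^A(\tau)$ in $S^5\subset\mathbb R^6$. Its partition function is $Z[n]$, and $T_0$ is the tension in the classical action. The latitude is
\begin{equation}\label{latitude}
n=(s\cos\tau,\ s\sin\tau,\ c,\ 0,0,0)\,,\qquad 0<c\le1\,.
\end{equation}
It preserves eight supercharges, the $SO(3)$ that fixes the circle pointwise, the $SO(3)$ acting on the directions $a=4,5,6$, and shifts of $\tau$ combined with a rotation of the $12$-plane. The minimal surface has renormalized area $-2\pi c$ \cite{Drukker:2006ga,Drukker:2007qr}, and for $c=1$ it is AdS$_2$.

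\paragraph{Assumptions}
We work to all orders in $1/T_0$ and use two properties of the quantum theory.
\begin{itemize}
\item[(i)] It is renormalized by local counterterms and the $PSU(2,2|4)$ Ward identities hold.
\item[(ii)] The $SO(6)$ components of the first non-local charge are conserved. That is, the path-ordered bilinear $f_a{}^{bc}\iint{*J_b}\,{*J_c}$ of Noether currents on a closed worldsheet curve can be completed, by an $SO(6)$-covariant local term, to a charge that is unchanged by deformations of the curve and vanishes when the curve is contracted.
\end{itemize}
Nothing is assumed about the form of the counterterms or the coefficient of the local term. Property (ii) holds classically \cite{Bena:2003wd,Munkler:2015gja}. In the pure spinor formalism, Berkovits \cite{Berkovits:2004xu} showed that the bilinear has a BRST-invariant local completion to all orders in perturbation theory, and argued that conservation follows. In the Green--Schwarz formalism (ii) is a condition on the counterterms.

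\paragraph{Boundary operators}
The fluctuations on AdS$_2$ give five tilts $t^p$ of dimension $1$, eight fermions $\psi$ of dimension $3/2$ and three displacements $D_i$ of dimension $2$ \cite{Giombi:2017cqn}. All other non-trivial boundary operators are derivatives or products of these, with dimension at least $2+\mathcal O(1/T_0)$. For non-constant $n$ the worldsheet is asymptotically AdS$_2$ and has the same local boundary operators. Local relations among them can then contain derivatives of $n$, subject to scale and $SO(6)$ covariance. We will use the following consequence repeatedly:
\begin{equation}\label{gap}
\text{the only local quantities of dimension $\le1$ are }\ \mathbf 1,\quad t^A,\quad \dot n^A .
\end{equation}
Both $t$ and $\dot n$ are orthogonal to $n$, so they are vectors of the $SO(5)$ that fixes $n(\tau)$.

\paragraph{Boundary values of the currents}
For a generator $X$, let $j_X(\tau)\,\dd\tau$ be the flux of its Noether current through the boundary. The flux implements the action of $X$ on the boundary data at $\tau$. For the $SO(6)$ generators $M^{AB}$ it is
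\begin{equation}\label{jR}
j^{AB}=n^At^B-n^Bt^A ,
\end{equation}
where inserting $t^A(\tau)$ is the same as acting on $Z$ with $\delta/\delta n^A(\tau)$ along the sphere. Up to an overall sign, this is the normalization of the tilt in \cite{Castellani:2026}.

For the fermions we use real symmetric $16\times16$ gamma matrices of $SO(9)$. They split into $\gamma^A$, $A=1,\dots,6$, and three $\gamma^i$ for the directions normal to the circle, and we write $\slashed n=n_A\gamma^A$. The 32 supercharges $Q_\eta$ are labelled by 16-component functions obeying $\ddot\eta=-\eta/4$. For constant $n$ those with $\slashed n\eta=\eta$ are unbroken, so
\begin{equation}\label{jQ}
j_\eta=\eta^T\psi\,,\qquad \slashed n\,\psi=-\psi\,.
\end{equation}
This holds for any $n(\tau)$, because a correction containing $\dot n$ or $\dot\eta$ would require an operator of dimension $1/2$.

\paragraph{Ward identity of the non-local charge}
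The $M^{12}$ component of the bilinear in (ii) contains only $SO(6)$ currents and supercurrents. Its boundary value, computed in Appendix~\ref{app:algebra}, is
\begin{equation}\label{Fdef}
\F(\tau_1,\tau_2)=\sum_{A=3}^6\big[j^{1A}(\tau_1)j^{2A}(\tau_2)-j^{2A}(\tau_1)j^{1A}(\tau_2)\big]
+\sin\frac{\tau_{12}}2\;\psi(\tau_1)^T\gamma^{12}\psi(\tau_2)\,,
\end{equation}
with $\tau_{12}=\tau_1-\tau_2$. We define the ordered integral by point splitting,
\begin{equation}\label{Ydef}
\Y=\lim_{\ell\to0}\int_{\ell<\tau_{12}<2\pi-\ell}\dd\tau_1\dd\tau_2\,\F(\tau_1,\tau_2)\,,\qquad \tau_1,\tau_2\in[0,2\pi]\,.
\end{equation}
We will see in Section~\ref{sec:bilocal} that its expectation value is finite.

By (ii), the full charge vanishes on any closed curve in the disk. Move the curve towards the boundary. The part of the double integral at separated points tends to \eqref{Ydef}. The short-distance part and the local term of the charge can be expanded in local boundary quantities, and under the integral $\oint\dd\tau$ only those of dimension $\le1$ survive the limit. They must transform in the adjoint of $SO(6)$. By \eqref{gap}, the candidates are $n^{[A}t^{B]}$ and $n^{[A}\dot n^{B]}$. The first integrates to the $SO(6)$ charge, whose expectation value is zero. A term at the base point $\tau=0$ would be an adjoint of dimension $0$, and there is none. Therefore
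\begin{equation}\label{WI}
0=\vev\Y+\kappa\oint\dd\tau\,(n^1\dot n^2-n^2\dot n^1)=\vev\Y+2\pi\kappa\,s^2 .
\end{equation}
The coefficient $\kappa$ is an unknown function of $T_0$. Since it multiplies a local term, it does not depend on $c$.

\section{Bremsstrahlung coefficient at all orders from the non-local charge}\label{sec:B}

We first evaluate \eqref{WI} at leading order. We then derive the constraints of broken $SO(6)$ and of unbroken supersymmetry on the two-point functions, and combine them to prove \eqref{main}. Sections~\ref{sec:Z}--\ref{sec:bilocal} use only assumption (i).

Tilts will be expanded in the co-moving frame
\begin{equation}
e_\theta=(c\cos\tau,\,c\sin\tau,\,-s,0,0,0)\,,\qquad e_\phi=(-\sin\tau,\,\cos\tau,\,0,0,0,0)\,,\qquad e_4,\,e_5,\,e_6\,,
\end{equation}
so that $p\in\{\theta,\phi,4,5,6\}$. The currents in \eqref{Fdef} are then
\begin{equation}\label{jframe}
\begin{aligned}
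j^{13}&=-\cos\tau\;t^\theta+c\sin\tau\;t^\phi\,,&\qquad j^{1a}&=s\cos\tau\;t^a\,,\\
j^{23}&=-\sin\tau\;t^\theta-c\cos\tau\;t^\phi\,,& j^{2a}&=s\sin\tau\;t^a\,.
\end{aligned}
\end{equation}
In this frame correlators depend only on differences of $\tau$, and
\begin{equation}\label{onept}
\vev{t^\theta}=\frac1{2\pi}\,\partial_\theta\log Z=-\frac{s}{2\pi}\frac{Z'}{Z}\,.
\end{equation}

\subsection{The charge at leading order}

At large $T_0$ the correlators factorize, and only $t^\theta$ has an expectation value. Hence $\vev\F=-\vev{t^\theta}^2\sin\tau_{12}$ and $\vev\Y=-2\pi\vev{t^\theta}^2$. The Ward identity \eqref{WI} becomes $(Z'/Z)^2=4\pi^2\kappa$. It says that the classical action is linear in $c$, in agreement with $\log Z=2\pi T_0\,c$, and it gives
\begin{equation}\label{kappa0}
\kappa=T_0^2+\mathcal O(T_0)\,.
\end{equation}

\subsection{Relation between tilt correlators and the partition function}\label{sec:Z}

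For $0<\tau<2\pi$ define the full two-point functions, including disconnected parts,
\begin{equation}
G^{pq}(\tau)=\vev{t^p(\tau)t^q(0)}\,,\qquad G^{ab}=G\,\delta^{ab}\,,\qquad H=\tfrac12\big(G^{\phi\theta}-G^{\theta\phi}\big)\,.
\end{equation}
Components with a single index $a$ vanish by $SO(3)$ symmetry. The leading singularity comes from the identity operator and is the same as on the straight line, so $\tau^2G\to C_t$ as $\tau\to0$ for every $c$.

\paragraph{Constant deformations}
Move each point $n(\tau)$ along the geodesic with initial velocity $w^pe_p(\tau)$, with $w^p$ constant. The new curve is again a latitude, up to an $SO(2)\times SO(4)$ rotation. The second derivative of $Z$ with respect to $w$ is therefore the Hessian of the function $Z(\theta)$ on the sphere with metric $\dd\theta^2+s^2\dd\phi^2+c^2\dd\Omega_3^2$. Its diagonal entries are
\begin{equation}\label{hess}
\nabla_\theta\nabla_\theta Z=s^2Z''-cZ'\,,\qquad \nabla_\phi\nabla_\phi Z=-cZ'\,,\qquad \nabla_4\nabla_4Z=\frac{s^2}{c}Z'\,.
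\end{equation}
On the other hand, $\nabla_p\nabla_qZ/Z$ is the point-split double integral of $G^{pq}$ plus a local contact term. The contact term is a symmetric $SO(5)$ tensor of dimension $\le1$. By \eqref{gap} it is proportional to $\delta^{pq}$, so it cancels in differences of diagonal entries:
\begin{equation}\label{diffs}
2\pi\int_0^{2\pi}\!\dd\tau\,(G^{\theta\theta}-G)=\frac{s^2Z''}{Z}-\frac{Z'}{cZ}\,,\qquad
2\pi\int_0^{2\pi}\!\dd\tau\,(G^{\phi\phi}-G)=-\frac{Z'}{cZ}\,.
\end{equation}

\paragraph{A broken rotation}
The generator $sM^{34}-cM^{14}$ changes the fourth component of a vector $v$ by $sv^3-cv^1$. It deforms the latitude by $\delta n=sc\,(1-\cos\tau)\,e_4$. This vanishes quadratically at $\tau=0$, so contact terms do not affect the response of $\vev{t^4(0)}$. The same rotation changes $e_\theta(0)$ by $-e_4$. Covariance of the one-point function then requires $\delta\vev{t^4(0)}=-\vev{t^\theta}$, which by \eqref{onept} reads
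\begin{equation}\label{Sigma}
\Sigma\equiv\int_0^{2\pi}\dd\tau\,(1-\cos\tau)\,G(\tau)=\frac{Z'}{2\pi cZ}\,.
\end{equation}
For $c\to1$ conformal symmetry gives $G=C_t/(4\sin^2\frac\tau2)$ and $\Sigma=\pi C_t$. We recover the relation of \cite{Correa:2012at},
\begin{equation}\label{CtZ}
C_t=\frac1{2\pi^2}\,\frac{Z'}{Z}\bigg|_{c=1}.
\end{equation}

\subsection{Supersymmetry Ward identities on the latitude}\label{sec:susy}

Let $U=e^{-\tau\gamma^{12}/2}$, so that $\slashed n(\tau)=U\slashed n_0U^{-1}$ with $n_0=n(0)$. The eight unbroken supercharges are $\epsilon=U\epsilon_0$ with $\slashed n_0\epsilon_0=\epsilon_0$. Indeed, these functions obey $\ddot\epsilon=-\epsilon/4$ and their flux \eqref{jQ} vanishes identically. We set
\begin{equation}\label{frame}
\psi=U\hat\psi\,,\qquad \gamma_p=e_p^A(0)\gamma_A\,,\qquad \Lambda=\gamma_\theta\gamma_\phi\,,\qquad\text{so that}\quad \gamma^{12}=c\Lambda+s\,\slashed n_0\gamma_\phi\,.
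\end{equation}
The matrix $\Lambda$ is antisymmetric, squares to $-1$ and commutes with $\slashed n_0$. The current algebra fixes the transformations of the boundary operators, which we derive in Appendix~\ref{app:algebra}:
\begin{equation}\label{susy}
2\,\delta t^p=\hat\psi^T\gamma_p\,\epsilon_0\,,\qquad
2\,\delta\hat\psi=\big(\dot t^p\gamma_p-c\,t^a\Lambda\gamma_a+D_i\gamma^i\big)\epsilon_0\,.
\end{equation}
Here $\epsilon_0$ is commuting and $\delta$ is Grassmann odd.

Let $S(\tau)=\vev{\hat\psi(\tau)\hat\psi(0)^T}$, a matrix on the eight-dimensional space $\slashed n_0=-1$. The correlator $\vev{D_i\,t^q}$ vanishes by $SO(3)$ symmetry. At separated points, the identity $\vev{\delta(\hat\psi(\tau)t^q(0))}=0$ therefore gives
\begin{equation}\label{ward}
S\,\gamma_q\epsilon_0=\big(\dot G^{pq}\gamma_p-c\,G^{aq}\Lambda\gamma_a\big)\epsilon_0\,.
\end{equation}
Take first $q=4$. The vectors $\gamma_4\epsilon_0$ span the space on which $S$ acts, so
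\begin{equation}\label{S}
S=\dot G-c\,G\Lambda\,.
\end{equation}
Now insert this in \eqref{ward} with $q=\theta$ and $q=\phi$. Since $\Lambda\gamma_\theta=-\gamma_\phi$ and $\Lambda\gamma_\phi=\gamma_\theta$, comparing coefficients gives $\dot G^{\theta\theta}=\dot G^{\phi\phi}=\dot G$ and $\dot G^{\phi\theta}=-\dot G^{\theta\phi}=cG$. Thus
\begin{equation}\label{rel}
G^{\theta\theta}=G+\alpha\,,\qquad G^{\phi\phi}=G+\beta\,,\qquad \dot H=c\,G\,,
\end{equation}
with constants $\alpha$ and $\beta$. The first relation is the known statement that $t^\theta+it^4$ is topological \cite{Giombi:2018qox}. The constants follow from \eqref{diffs}:
\begin{equation}\label{ab}
\alpha=\frac1{4\pi^2Z}\Big(s^2Z''-\frac{Z'}c\Big)\,,\qquad \beta=-\frac1{4\pi^2Z}\,\frac{Z'}{c}\,.
\end{equation}
The function $G(\tau)$ remains undetermined.

\subsection{Expectation value of the bilocal charge}\label{sec:bilocal}

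We split $F(\tau)=\vev{\F(\tau,0)}$ into its bosonic and fermionic parts.

\paragraph{Bosonic currents}
From \eqref{jframe} and \eqref{rel},
\begin{align}
F_B&=-2c\cos\tau\,H-\sin\tau\,\big(G^{\theta\theta}+c^2G^{\phi\phi}+3s^2G\big)\nonumber\\
&=-2c\,\partial_\tau(\sin\tau\,H)-4s^2\sin\tau\,G-(\alpha+c^2\beta)\sin\tau\,.\label{FB}
\end{align}

\paragraph{Fermionic currents}
In the co-moving frame, the matrix between the two fermions in \eqref{Fdef} is $U^{-1}\gamma^{12}=\cos\frac\tau2\,\gamma^{12}-\sin\frac\tau2$. Between spinors with $\slashed n_0=-1$ we can replace $\gamma^{12}$ by $c\Lambda$. Using \eqref{S},
\begin{align}
F_F&=\sin\tfrac\tau2\,\tr\Big[\big(c\cos\tfrac\tau2\,\Lambda-\sin\tfrac\tau2\big)S^T\Big]
=-4c^2\sin\tau\,G-4(1-\cos\tau)\,\dot G\nonumber\\
&=-4\,\partial_\tau\big[(1-\cos\tau)\,G\big]+4s^2\sin\tau\,G\,.\label{FF}
\end{align}

\paragraph{Sum}
Each of the terms $\mp4s^2\sin\tau\,G$ would give a logarithmically divergent integral of the unknown function. They cancel pointwise, which leaves a total derivative:
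\begin{equation}\label{Phi}
F=\dot\Phi\,,\qquad \Phi=-2c\sin\tau\,H-(1-\cos\tau)\big(4G+\alpha+c^2\beta\big)\,.
\end{equation}
As $\tau\to0$ we have $\tau^2G\to C_t$, and then $\tau H\to-c\,C_t$ by \eqref{rel}. Hence
\begin{equation}
\Phi(0)=2c^2C_t-2C_t=-2s^2C_t\,,
\end{equation}
and $\Phi$ has the same limit at $2\pi$. The limit in \eqref{Ydef} therefore exists, and
\begin{equation}\label{Yparts}
\vev\Y=\int_0^{2\pi}\dd\tau\,(2\pi-\tau)\,\dot\Phi=4\pi s^2C_t+\int_0^{2\pi}\dd\tau\,\Phi\,.
\end{equation}
Integrating by parts with $\sin\tau=\partial_\tau(1-\cos\tau)$ gives $\int_0^{2\pi}\dd\tau\sin\tau\,H=-c\,\Sigma$, with no boundary term. So $G$ enters only through the integral \eqref{Sigma}, and with \eqref{ab} we find
\begin{align}
\int_0^{2\pi}\dd\tau\,\Phi&=(2c^2-4)\,\Sigma-2\pi(\alpha+c^2\beta)\nonumber\\
&=\frac1{2\pi Z}\Big[(2c^2-4)\frac{Z'}c-s^2Z''+(1+c^2)\frac{Z'}c\Big]
=-\frac{s^2}{2\pi Z}\Big(Z''+\frac3c\,Z'\Big)\,.
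\end{align}
Together with \eqref{Yparts}, this proves \eqref{main}.

\subsection{Results and renormalization}

\paragraph{Loop expansion}
Inserting \eqref{main} in the Ward identity \eqref{WI} and dividing by $s^2$ gives
\begin{equation}\label{ode}
Z''+\frac3c\,Z'=x^2Z\,,\qquad x^2\equiv4\pi^2(\kappa+2C_t)\,.
\end{equation}
The constant $x$ is independent of $c$, and $x=2\pi T_0+\mathcal O(1)$ by \eqref{kappa0}. We can therefore use $1/x$ as the loop-counting parameter. The function $u=Z'/Z$ obeys
\begin{equation}
u'+u^2+\frac{3u}c=x^2\,,\qquad u=x+\mathcal O(1)\,,
\end{equation}
where the sign of the leading term is that of the minimal surface. At each order in $1/x$ this equation is algebraic in the new coefficient. Its solution is thus unique, with no integration constants:
\begin{equation}\label{rec}
u=x\sum_{L\ge0}\frac{b_L}{(xc)^L}\,,\qquad b_0=1\,,\qquad
b_L=\frac12\Big[(L-4)\,b_{L-1}-\sum_{k=1}^{L-1}b_k\,b_{L-k}\Big]\,.
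\end{equation}
The first coefficients are
\begin{equation}
b_1=-\frac32\,,\qquad b_2=\frac38\,,\qquad b_3=\frac38\,,\qquad b_4=\frac{63}{128}\,.
\end{equation}
The function $I_1(xc)/c$ solves \eqref{ode} and has the same leading behaviour. By uniqueness, \eqref{rec} is the asymptotic series of its logarithmic derivative $xI_2(xc)/I_1(xc)$. Equation \eqref{CtZ} then gives, to all orders,
\begin{equation}\label{Ctx}
C_t=\frac{x}{2\pi^2}\,\frac{I_2(x)}{I_1(x)}\,.
\end{equation}

If (i), (ii) and \eqref{gap} also hold at finite tension, the result is exact. The second solution of \eqref{ode} is $K_1(xc)/c$, which diverges at $c=0$. The contour at $c=0$ is the smooth supersymmetric loop of \cite{Zarembo:2002an}, whose partition function is finite. This selects $Z(c)/Z(0)=2I_1(xc)/(xc)$.

\paragraph{The renormalized tension}
A redefinition $T_0\to T_0+a_1+a_2/T_0+\dots$ preserves every symmetry of the string. Any statement about loop coefficients therefore needs a renormalization condition for the tension. Integrating \eqref{rec},
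\begin{equation}\label{logZ}
\log Z=xc-\frac32\log c-\frac3{8xc}-\frac3{16x^2c^2}-\dots+\text{const}\,.
\end{equation}
Only the first term is proportional to the classical area $-2\pi c$, and it dominates when the area is made large by continuation in $c$. We define the tension $T$ as the coefficient of the area in $-\log Z$. This condition refers neither to $C_t$ nor to the gauge theory. It gives $x=2\pi T$, and \eqref{ode} and \eqref{Ctx} become \eqref{bessel} and \eqref{result}. As in any worldsheet calculation, the relation $T=\sqrt\lambda/2\pi$ is supplied by the AdS/CFT dictionary.

The same $T$ appears in the charge itself when it is regulated supersymmetrically. Instead of splitting points, convolve the co-moving operators with an even bump function of width $\ell$. This commutes with \eqref{susy}, whose coefficients are constant. Only singular terms can distinguish the two regulators.\footnote{By \eqref{gap} and Fermi statistics, the possible contact terms are $\delta(\tau)$ in the diagonal entries of $G^{pq}$ and in $\tr\Lambda S$, and $\dot\delta(\tau)$ in $\tr S$. In $F$ they are multiplied by $\tau$, $\tau$ and $\tau^2$ respectively, so they contribute $\mathcal O(\ell)$.} If $P(\tau)$ is the smeared principal value of $1/\tau$, these terms are $G\simeq-C_t\dot P$ and $H\simeq-c\,C_tP$, so that
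\begin{equation}
F\simeq2C_t\,\partial_\tau\big(c^2\tau P+\tau^2\dot P\big)\,.
\end{equation}
This vanishes for $P=1/\tau$, but after smearing its integral from $0$ to $\tau\gg\ell$ is $-2s^2C_t$. It cancels the first term of \eqref{Yparts}. With this regulator the coefficient in \eqref{WI} is $\kappa+2C_t=T^2$, so the Ward identity keeps its classical form to all orders.

One can also eliminate the tension altogether. Expressing $x$ through \eqref{Ctx} turns \eqref{rec} into a relation between observables, which begins
\begin{equation}
\partial_c\log Z=2\pi^2C_t+\frac32\Big(1-\frac1c\Big)-\frac{3}{16\pi^2C_t}\Big(1-\frac1{c^2}\Big)+\mathcal O(C_t^{-2})\,.
\end{equation}

\paragraph{Comparison with direct calculations}
The term $-\frac32\log c$ in \eqref{logZ} agrees with the determinants of \cite{Cagnazzo:2017sny} for all $c$. In view of \eqref{main}, this confirms \eqref{WI} at one loop independently of (ii). In the limit $c\to0$ at fixed $Tc$, the path integral reduces to an integral over an $S^3$ of nearly degenerate surfaces, proportional to $I_1(2\pi Tc)/c$ \cite{Drukker:2006ga}. This confirms the coefficient of $c^{1-L}$ at $L$ loops. That limit says nothing about less singular terms, which would be equally important at $c=1$. Equation \eqref{ode} shows that they are absent, apart from a renormalization of $T$ and a constant.

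The calculation of \cite{Castellani:2026} gives $\pi C_t=T_0-\frac3{4\pi}$ with $5+2\epsilon$ scalars. Their formulas give $\pi C_t=T_0-\frac1{4\pi}$ with five scalars. Compared with \eqref{result}, these correspond to $T=T_0$ and $T=T_0+\frac1{2\pi}$. For this observable, their continuation thus acts as the choice in which the bare and renormalized tensions agree at one loop.

In a general scheme obeying (i) and (ii), with $T=T_0+a_1+a_2/T_0+\dots$, the two-loop term of $\log Z$ is
\begin{equation}\label{twoloop}
\frac1{T_0}\Big(-\frac3{16\pi c}+2\pi a_2\,c+\text{const}\Big)\,.
\end{equation}
Its value at $c=1$ is scheme dependent, so the zero found in \cite{Tseytlin:2026} does not by itself conflict with \eqref{logZ}. We do not know whether that scheme conserves the charge. Any dependence on $c$ other than \eqref{twoloop} would show that it needs further counterterms.

\paragraph{Consequences for the gauge theory}
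The proof of \eqref{main} involves only boundary operators, so it applies directly to the Wilson loop in SYM, with $j_X$ defined by local variations of the contour. It used \eqref{gap} only to exclude operators of dimension $\le1$ in the spinor and symmetric traceless representations of $SO(5)$. These are forbidden by the unitarity bounds of $OSp(4^*|4)$ \cite{Agmon:2020pde}, at any $\lambda$ and $N$. For gauge group $U(N)$ the latitude is given by the Gaussian matrix model \cite{Erickson:2000af,Drukker:2000rr,Drukker:2006ga,Pestun:2009nn},
\begin{equation}
Z=\frac1N\,L^1_{N-1}(-y)\,e^{y/2}\,,\qquad y=\frac{\lambda c^2}{4N}\,.
\end{equation}
The Laguerre equation gives $y\,\partial_y^2Z+2\,\partial_yZ=(N+y/4)Z$, or equivalently
\begin{equation}
Z''+\frac3c\,Z'=\Big(\lambda+\frac{\lambda^2c^2}{16N^2}\Big)Z\,.
\end{equation}
In the planar limit, \eqref{main} now shows that the Yangian Ward identity \eqref{WI} holds on every latitude and at every coupling, without assuming (ii). The coefficient of the local term of the point-split generator is
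\begin{equation}\label{kappa}
\kappa=\frac{\lambda}{4\pi^2}-2C_t=\frac{\lambda}{4\pi^2}\,\frac{I_3(\sqrt\lambda)}{I_1(\sqrt\lambda)}\,,
\end{equation}
where we used $I_1(x)-I_3(x)=4I_2(x)/x$. At finite $N$ no choice of $\kappa$ works. If $\kappa$ is fixed by the term of order $s^2$, the remainder is exactly
\begin{equation}\label{anomaly}
\vev\Y+2\pi\kappa\,s^2=\frac{\lambda^2}{32\pi N^2}\,\sin^4\theta=\frac\pi2\,g_s^2\sin^4\theta\,,\qquad g_s=\frac{\lambda}{4\pi N}\,.
\end{equation}
The violation is of order $g_s^2$, with no corrections in $g_s$ or in the inverse tension.

\appendix

\section{Superalgebra and variation of the boundary currents}\label{app:algebra}

\paragraph{Commutation relations}
The conformal transformations that preserve the circle form $SL(2)\times SO(3)$. The supercharges are a doublet of $SL(2)$, spanned by $\cos\frac\tau2$ and $\sin\frac\tau2$, tensored with the spinor of $SO(9)\supset SO(3)\times SO(6)$. We work with the complexified algebra, in which
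\begin{align}
[M^{AB},Q_\eta]&=\tfrac12\,Q_{\gamma^{AB}\eta}\,,\label{MQ}\\
\{Q_\epsilon,Q_\eta\}&=V_{\epsilon,\eta}+\tfrac12\sum_{A<B}\big(\dot\eta^T\gamma^{AB}\epsilon-\eta^T\gamma^{AB}\dot\epsilon\big)M^{AB}\,.\label{QQ}
\end{align}
The coefficient of $M^{AB}$ is a Wronskian and does not depend on $\tau$. It is the only covariant structure symmetric in $\epsilon$ and $\eta$, and the factor $\frac12$ fixes the normalization of $Q$. The conformal Killing vector $V_{\epsilon,\eta}$ has tangent and normal components on the circle proportional to $\eta^T\epsilon$ and $\eta^T\gamma^i\epsilon$. Its flux is therefore $\eta^T(j_\parallel+\frac12D_i\gamma^i)\epsilon$. We will not need $j_\parallel$ or the normalization of $D_i$.

\paragraph{Variation of the currents}
Under an unbroken supercharge, a Noether current transforms into the current of the commutator plus an identically conserved term. At the boundary this reads
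\begin{equation}\label{covar}
\delta j_X=j_{[Q_\epsilon,X\}}+\partial_\tau\mu_X\,,
\end{equation}
with $\mu_X$ local. This is the usual way to construct the displacement multiplet on a straight line \cite{Bianchi:2018zpb,Agmon:2020pde}. Here we apply it with $n$ depending on $\tau$ and $\slashed n\epsilon=\epsilon$.

For $X=M^{AB}$, a non-zero $\mu_X$ would require an operator of dimension $1/2$. So $\delta j^{AB}=\frac12\epsilon^T\gamma^{AB}\psi$, and contracting with $n_A(e_p)_B$ gives the first equation of \eqref{susy}.

For $X=Q_\eta$, the spinors $\epsilon$ and $\eta$ each have dimension $-1/2$. Up to multiples of the identity, $\mu_X=\eta^Tm$, where $m$ is an operator of dimension one multiplied by $\epsilon$. Using $\sum_{A<B}\gamma^{AB}j^{AB}=\slashed n\slashed t$, Eq.~\eqref{covar} becomes
\begin{equation}
\eta^T\delta\psi=\eta^T\big(j_\parallel+\tfrac12D_i\gamma^i\big)\epsilon-\tfrac12\dot\eta^T\slashed t\epsilon-\tfrac12\eta^T\slashed n\slashed t\dot\epsilon+\partial_\tau(\eta^Tm)\,.
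\end{equation}
The values of $\eta$ and $\dot\eta$ at a point are independent. The terms with $\dot\eta$ give $m=\frac12\slashed t\epsilon$. Projecting the remaining terms with $P_-=\frac12(1-\slashed n)$ removes $j_\parallel$ and leaves
\begin{equation}
2\,\delta\psi=P_-\big[(\partial_\tau\slashed t)\,\epsilon+2\slashed t\dot\epsilon\big]+D_i\gamma^i\epsilon\,.
\end{equation}
On the latitude $\slashed t=U\,t^p\gamma_p\,U^{-1}$ and $U^{-1}\dot U=-\frac12\gamma^{12}$, so
\begin{equation}
2\,\delta\hat\psi=\tfrac12(1-\slashed n_0)\big(\dot t^p\gamma_p-\tfrac12t^p\{\gamma^{12},\gamma_p\}\big)\epsilon_0+D_i\gamma^i\epsilon_0\,.
\end{equation}
The projector removes the part $s\,\slashed n_0\gamma_\phi$ of $\gamma^{12}$ in \eqref{frame}. The remaining part $c\Lambda$ anticommutes with $\gamma_\theta,\gamma_\phi$ and commutes with $\gamma_a$. This gives the second equation of \eqref{susy}, up to a possible multiple of the identity. Every operator on its right-hand side has zero expectation value, and $\vev{\delta\hat\psi}=0$, so that multiple vanishes.

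\paragraph{The bilocal density}
Let $Q^c_r$ and $Q^s_r$ be the supercharges with $\eta=\cos\frac\tau2\,v_r$ and $\eta=\sin\frac\tau2\,v_r$, where $v_r$ is an orthonormal basis of spinors. The bosonic symmetries fix the invariant tensor of $\mathfrak{psu}(2,2|4)$ to have the form
\begin{equation}
\Omega=\Omega_{\rm conf}+\sum_{A<B}M^{AB}\otimes M^{AB}+\rho\sum_r\big(Q^s_r\otimes Q^c_r-Q^c_r\otimes Q^s_r\big)\,.
\end{equation}
Act on it with $Q_\epsilon$ and keep the terms whose first factor lies in $\mathfrak{so}(6)$. By \eqref{MQ} and \eqref{QQ} they are
\begin{equation}
\Big(-\frac12+\frac\rho4\Big)\sum_{A<B}M^{AB}\otimes Q_{\gamma^{AB}\epsilon}\,,
\end{equation}
so invariance requires $\rho=2$. Replacing the two factors by their fluxes at $\tau_1$ and $\tau_2$, the fermionic part of $\Omega$ becomes $2\sin\frac{\tau_{12}}2\,\psi(\tau_1)^T\psi(\tau_2)$.

The $M^{12}$ component of the bilocal density is obtained by commuting the first factor of $\Omega$ with $M^{12}$. The conformal part drops out. For $A\ge3$ we have $[M^{12},M^{1A}]=-M^{2A}$ and $[M^{12},M^{2A}]=M^{1A}$, while \eqref{MQ} replaces $\psi(\tau_1)$ by $-\frac12\gamma^{12}\psi(\tau_1)$. The result is \eqref{Fdef}. In particular, the relative coefficient responsible for the cancellation between \eqref{FB} and \eqref{FF} is fixed by the algebra.

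\section{Examples of two-point functions on the latitude}\label{app:examples}

This appendix checks the relations of Section~\ref{sec:B} in two cases where the correlators can be computed directly.

\paragraph{The string at tree level}
In conformal gauge, with $\sigma\ge0$, the classical solution covers a hyperbolic plane with metric $(\dd\sigma^2+\dd\tau^2)/\sinh^2\sigma$. It also covers a spherical cap with polar angle $\vartheta(\sigma)$, where $\cos\vartheta=\tanh(\sigma+\sigma_0)$ and $\tanh\sigma_0=c$ \cite{Drukker:2006ga}. We denote Fourier modes of connected correlators by $G_m=\int\dd\tau\,e^{-im\tau}G$, including contact terms.

The fluctuations along $e_a$ obey $(-\partial_\sigma^2+m^2-2\sin^2\vartheta)\,y=0$. The regular solution is $y=e^{-|m|\sigma}(|m|+\cos\vartheta)$, and its logarithmic derivative at the boundary gives
\begin{equation}
G_m=-T_0\,(c+k_m)\,,\qquad k_m=\frac{m^2-1}{|m|+c}\,.
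\end{equation}
Hence $\Sigma=G_0-G_1=T_0/c$, in agreement with \eqref{Sigma}.

For a deformation $w^\theta+iw^\phi=\sum_m\chi_me^{im\tau}$, write the quadratic on-shell action as $\pi T_0\sum_md_m|\chi_m|^2$. On each of the two surfaces, the action is the pulled-back area form plus the square of the Cauchy--Riemann operator. The area contributes $m+c$ to $d_m$. The squares contribute only for $m=-k\le-2$, where the deformation has no regular holomorphic extension. Allowing a boundary reparametrization $\tau\to\tau+\xi$, their minimum is $\pi T_0$ times
\begin{equation}
\frac{|\chi_{-k}+is\,\xi_{-k}|^2}{\int_0^\infty\dd\sigma\,e^{-2k\sigma}(\cosh\sigma+c\sinh\sigma)^2}+\frac{|\xi_{-k}|^2}{\int_0^\infty\dd\sigma\,e^{-2k\sigma}\sinh^2\sigma}\,.
\end{equation}
The Virasoro constraints are imposed by minimizing over $\xi$, which gives
\begin{equation}
\frac{|\chi_{-k}|^2}{\int_0^\infty\dd\sigma\,e^{-2k\sigma}(\cosh2\sigma+c\sinh2\sigma)}=\frac{2(k^2-1)}{k+c}\,|\chi_{-k}|^2\,.
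\end{equation}
So $d_m=m+c$ for $m\ge0$ and $d_m=m+c+2k_m$ for $m<0$. The even and odd parts of $d_m$ give
\begin{equation}
G^{\theta\theta}_m=G^{\phi\phi}_m=G_m-\frac{T_0}{c}\,\delta_{m0}\,,\qquad imH_m=c\,G_m-T_0s^2\,.
\end{equation}
The last term is independent of $m$ and is a contact term. After adding the disconnected part $T_0^2s^2$ of $G^{\theta\theta}$, these are the relations \eqref{rel} and \eqref{ab} with $Z=e^{2\pi T_0c}$.

\paragraph{The abelian theory}
For $N=1$ the tilts and fermions are projections of free fields, with $C_t=\lambda/8\pi^2$ and $Z=e^{\lambda c^2/8}$. The free propagators on the circle give
\begin{equation}
G^{pq}_{\rm conn}=\frac{C_t\;e_p(\tau)\cdot e_q(0)}{4\sin^2\frac\tau2}\,,\qquad
S=-\,C_t\,\frac{\cos\frac\tau2+c\sin\frac\tau2\,\Lambda}{4\sin^3\frac\tau2}\,,
\end{equation}
where the numerator of $S$ is the projection of $U^{-1}$. These satisfy \eqref{S} and \eqref{rel}, with $H=-\frac c2C_t\cot\frac\tau2$, $\beta=-\frac12C_t$ and $\alpha=\vev{t^\theta}^2-\frac12c^2C_t$. The connected part of $F$ vanishes identically, and so
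\begin{equation}
\vev\Y=-2\pi\vev{t^\theta}^2=-\frac{\lambda^2s^2c^2}{32\pi}\,,
\end{equation}
in agreement with \eqref{main}.

\begin{thebibliography}{99}\small
\bibitem{Drukker:2022pxk} N.~Drukker, Z.~Kong and G.~Sakkas, \emph{Broken global symmetries and defect conformal manifolds}, arXiv:2203.17157.
\bibitem{Copetti:2023sya} C.~Copetti, L.~Di~Pietro, Z.~Ji and S.~Komatsu, \emph{Taming mass gaps with anti-de Sitter space}, arXiv:2312.09277.
\bibitem{Drukker:2000ep} N.~Drukker, D.~J.~Gross and A.~A.~Tseytlin, \emph{Green--Schwarz string in AdS$_5\times S^5$: semiclassical partition function}, hep-th/0001204.
\bibitem{Giombi:2017cqn} S.~Giombi, R.~Roiban and A.~A.~Tseytlin, \emph{Half-BPS Wilson loop and AdS$_2$/CFT$_1$}, arXiv:1706.00756.
\bibitem{Correa:2012at} D.~Correa, J.~Henn, J.~Maldacena and A.~Sever, \emph{An exact formula for the radiation of a moving quark in $\mathcal N=4$ super Yang Mills}, arXiv:1202.4455.
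\bibitem{Drukker:2011za} N.~Drukker and V.~Forini, \emph{Generalized quark-antiquark potential at weak and strong coupling}, arXiv:1105.5144.
\bibitem{Forini:2017whz} V.~Forini, A.~A.~Tseytlin and E.~Vescovi, \emph{Perturbative computation of string one-loop corrections to Wilson loop minimal surfaces in AdS$_5\times S^5$}, arXiv:1702.02164.
\bibitem{Cagnazzo:2017sny} A.~Cagnazzo, D.~Medina-Rincon and K.~Zarembo, \emph{String corrections to circular Wilson loop and anomalies}, arXiv:1712.07730.
\bibitem{Castellani:2026} F.~Castellani, L.~Di~Pietro, V.~Forini and R.~Stemplowski, \emph{Bremsstrahlung function from Goldstone bosons in AdS$_2$}, arXiv:2608.23697.
\bibitem{Beccaria:2026} M.~Beccaria, S.~A.~Kurlyand and A.~A.~Tseytlin, \emph{Strong coupling expansion of $\frac12$ BPS Wilson loop in SYM theory and 2-loop Green--Schwarz string in AdS$_5\times S^5$}, arXiv:2601.08809.
\bibitem{Tseytlin:2026} A.~A.~Tseytlin, \emph{On 2-loop AdS$_2$ superstring partition function in AdS$_5\times S^5$ and AdS$_4\times CP^3$}, arXiv:2610.37096.
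\bibitem{Luscher:1977uq} M.~L\"uscher, \emph{Quantum non-local charges and absence of particle production in the two-dimensional non-linear $\sigma$-model}, Nucl.\ Phys.\ B135 (1978) 1.
\bibitem{Bena:2003wd} I.~Bena, J.~Polchinski and R.~Roiban, \emph{Hidden symmetries of the AdS$_5\times S^5$ superstring}, hep-th/0305116.
\bibitem{Drukker:2006ga} N.~Drukker, \emph{1/4 BPS circular loops, unstable world-sheet instantons and the matrix model}, hep-th/0605151.
\bibitem{Muller:2013rta} D.~M\"uller, H.~M\"unkler, J.~Plefka, J.~Pollok and K.~Zarembo, \emph{Yangian symmetry of smooth Wilson loops in $\mathcal N=4$ super Yang--Mills theory}, arXiv:1309.1676.
\bibitem{Munkler:2015gja} H.~M\"unkler and J.~Pollok, \emph{Minimal surfaces of the AdS$_5\times S^5$ superstring and the symmetries of super Wilson loops at strong coupling}, arXiv:1503.07553.
\bibitem{Beisert:2015uda} N.~Beisert, D.~M\"uller, J.~Plefka and C.~Vergu, \emph{Integrability of smooth Wilson loops in $\mathcal N=4$ superspace}, arXiv:1509.05403.
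\bibitem{Gromov:2012eu} N.~Gromov and A.~Sever, \emph{Analytic solution of Bremsstrahlung TBA}, arXiv:1207.5489.
\bibitem{Gromov:2013qga} N.~Gromov, F.~Levkovich-Maslyuk and G.~Sizov, \emph{Analytic solution of Bremsstrahlung TBA II: turning on the sphere angle}, arXiv:1305.1944.
\bibitem{Drukker:2007qr} N.~Drukker, S.~Giombi, R.~Ricci and D.~Trancanelli, \emph{Supersymmetric Wilson loops on $S^3$}, arXiv:0711.3226.
\bibitem{Berkovits:2004xu} N.~Berkovits, \emph{Quantum consistency of the superstring in AdS$_5\times S^5$ background}, hep-th/0411170.
\bibitem{Giombi:2018qox} S.~Giombi and S.~Komatsu, \emph{Exact correlators on the Wilson loop in $\mathcal N=4$ SYM: localization, defect CFT, and integrability}, arXiv:1802.05201.
\bibitem{Zarembo:2002an} K.~Zarembo, \emph{Supersymmetric Wilson loops}, hep-th/0205160.
\bibitem{Agmon:2020pde} N.~B.~Agmon and Y.~Wang, \emph{Classifying superconformal defects in diverse dimensions, part I: superconformal lines}, arXiv:2009.06650.
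\bibitem{Erickson:2000af} J.~K.~Erickson, G.~W.~Semenoff and K.~Zarembo, \emph{Wilson loops in $\mathcal N=4$ supersymmetric Yang--Mills theory}, hep-th/0003055.
\bibitem{Drukker:2000rr} N.~Drukker and D.~J.~Gross, \emph{An exact prediction of $\mathcal N=4$ SUSYM theory for string theory}, hep-th/0010274.
\bibitem{Pestun:2009nn} V.~Pestun, \emph{Localization of the four-dimensional $\mathcal N=4$ SYM to a two-sphere and 1/8 BPS Wilson loops}, arXiv:0906.0638.
\bibitem{Bianchi:2018zpb} L.~Bianchi, M.~Lemos and M.~Meineri, \emph{Line defects and radiation in $\mathcal N=2$ theories}, arXiv:1805.04111.
\end{thebibliography}

\end{document}
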